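\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\newcommand{\sss}{\smallsetminus}
\newcommand{\Z}{\mathbb Z}

\title{Filling knots of small tunnel number and small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that filling knots, in the sense of Freedman and Krushkal, can be nearly as simple as the ambient manifold allows. A closed, orientable $3$--manifold of Heegaard genus $g\geq 2$ contains a hyperbolic filling knot of tunnel number at most $g$. This is the least possible value whenever the fundamental group has rank $g$, and it is never off by more than one. Every closed, orientable $3$--manifold also contains a hyperbolic filling knot whose volume is within a universal factor of the least volume of any hyperbolic link in it. Both results sharpen existence theorems of Leininger and Wu.
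\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, orientable $3$--manifold. A \emph{$1$--spine} of $M$ is a $\pi_1$--surjective map $\Gamma\to M$ from a finite connected graph with $\rank\pi_1(\Gamma)=\rank\pi_1(M)$, where rank means the least number of generators. A link $L\subset M$ is \emph{filling} if every $1$--spine that avoids $L$ is $\pi_1$--injective as a map to $M\sss L$. Freedman and Krushkal \cite{FK} introduced this notion and asked whether such links always exist. Leininger and Reid treated rank two in the appendix to \cite{FK}, and Stagner \cite{Stagner} treated rank three. Our starting point is the general answer.

\begin{theorem}[Leininger--Wu \cite{LW1,LW2}]\label{thm:LW}
Every closed, orientable $3$--manifold contains a hyperbolic filling link \cite{LW1}, and it contains a filling knot \cite{LW2}.
\end{theorem}

Both papers prove somewhat more. Write $i\colon M\sss L\to M$ for the inclusion. The link $L$ is \emph{full rank--$n$ filling} if, for every free group $F$ of rank at most $n$, each homomorphism $f\colon F\to\pi_1(M\sss L)$ with $\rank i_*f(F)=\rank F$ is injective. When $n\geq\rank\pi_1(M)$, such a link is filling. For any fixed $n$, the links and knots of Theorem~\ref{thm:LW} can be given this property.

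Those examples are built from finely subdivided triangulations, which makes essential loops long enough for a theorem of Kapovich and Weidmann \cite{KW} to apply. One may wonder whether a filling knot really has to be complicated. We consider two measures of complexity, tunnel number and volume, and find that it does not.

The \emph{tunnel number} $t(K)$ of a knot is one less than the Heegaard genus of its exterior. A Heegaard surface for the exterior is also one for $M$, so $t(K)\geq g(M)-1$, where $g(M)$ is the Heegaard genus. A hyperbolic filling knot obeys a second constraint:
\begin{equation}\label{eq:lower}
t(K)\geq\rank\pi_1(M).
\end{equation}
Indeed, $\pi_1(M\sss K)$ has $t(K)+1$ generators. If \eqref{eq:lower} failed, some $1$--spine would carry all of $\pi_1(M\sss K)$. That group would then be free, although it contains $\Z^2$.

A knot is \emph{one-bridge} with respect to a Heegaard surface of genus $g$ if it meets each handlebody in a single boundary-parallel arc. Tubing the surface along one of the two arcs shows that $t(K)\leq g$. Our main theorem finds filling knots of this very restricted kind.

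\begin{theorem}\label{thm:main}
Let $\Sigma\subset M$ be a Heegaard surface of genus at least two, and let $n\geq1$. Then infinitely many hyperbolic knots in $M$ are one-bridge with respect to $\Sigma$ and full rank--$n$ filling. Consequently, if $g(M)\geq2$, the least tunnel number $t_{\rm fill}(M)$ of a hyperbolic filling knot in $M$ satisfies
\[ \max\{\rank\pi_1(M),\ g(M)-1\}\ \leq\ t_{\rm fill}(M)\ \leq\ g(M). \]
\end{theorem}

Thus $t_{\rm fill}(M)=g(M)$ whenever rank and genus agree. For instance, $t_{\rm fill}(T^3)=3$, and the product of a circle with a closed surface of genus $h\geq1$ has $t_{\rm fill}=2h+1$. When $g(M)\leq1$ the fundamental group is cyclic, and every hyperbolic knot is filling.

For the second measure, let $\vol_t(M)$ be the least volume of the complement of a hyperbolic link in $M$, where the empty link is allowed if $M$ is hyperbolic. This is the \emph{topological volume} studied in \cite{KRSTT}. It equals $\vol(M)$ when $M$ is hyperbolic. By definition it is a lower bound for the volume of any hyperbolic filling knot, so the next estimate is optimal apart from the value of the constant.

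\newcommand{\VolThm}{There is a universal constant $C$ such that every closed, orientable $3$--manifold $M$ contains a hyperbolic knot $K$ that is full rank--$n$ filling for every $n$ and satisfies $\vol(M\sss K)\leq C\vol_t(M)$.}

\begin{theorem}\label{thm:volume}
\VolThm
\end{theorem}

Neither proof uses the essential systole of \cite{LW1}. For Theorem~\ref{thm:main}, we replace it with two conditions on the knot group. Say that $K$ \emph{dominates the unknot} if $i_*$ factors as
\[ \pi_1(M\sss K)\xrightarrow{\ \rho\ }\pi_1(M)*\Z\longrightarrow\pi_1(M), \]
where $\rho$ takes a meridian to a generator of the factor $\Z$. Say that $K$ is \emph{$n$--small} if $\pi_1(M\sss K)$ contains no copy of the fundamental group of a closed, orientable surface of genus $h$ with $2\leq h\leq n$.

\newcommand{\CritThm}{A hyperbolic knot that is $n$--small and dominates the unknot is full rank--$n$ filling.}

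\begin{theorem}\label{thm:criterion}
\CritThm
\end{theorem}

\newcommand{\ConstrThm}{Let $\Sigma\subset M$ be a Heegaard surface of genus $g\geq2$, and let $n\geq2$. Then infinitely many $n$--small hyperbolic knots are one-bridge with respect to $\Sigma$. If $\pi_1(M)$ is not free, they can be chosen to dominate the unknot.}

\begin{theorem}\label{thm:construction}
\ConstrThm
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:criterion} and \ref{thm:construction}]
We may assume $n\geq2$. Take the knots of Theorem~\ref{thm:construction}. If $\pi_1(M)$ is not free, Theorem~\ref{thm:criterion} applies to them. If it is free, then every link is full rank--$n$ filling, because a surjection between free groups of the same finite rank is injective. For the last assertion, choose $\Sigma$ of minimal genus and $n\geq\rank\pi_1(M)$, and use the two lower bounds noted above.
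\end{proof}

\medskip
\noindent{\bf Plan of the paper and sketch of the proofs.}
Section~\ref{S:criterion} collects facts about free products and hyperbolic gluings, and proves Theorem~\ref{thm:criterion}. Reducing to surface subgroups by means of a compact core is an idea of Jaco and Shalen \cite{JS}, and it is in the spirit of the low-rank cases of \cite{FK,Stagner}.

Section~\ref{S:bridge} proves Theorem~\ref{thm:construction}. We start with a one-bridge unknot and twist its two strands many times, alternating between two curves on the bridge surface. The curves are null-homotopic in the complement of the unknot, so the new knot dominates it. Ohtsuki, Riley and Sakuma \cite{ORS} obtained epimorphisms between two-bridge link groups by a related mechanism. The curves also fill the bridge surface, which prevents a surface of small genus from crossing all the twist regions. This resembles Hartshorn's bound \cite{Hartshorn} for embedded surfaces; knots of high distance were constructed in \cite{MMS,CR}. The main point is that both requirements can be met with only two strands.

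Section~\ref{S:volume} proves Theorem~\ref{thm:volume}. Following Myers \cite{Myers82,Myers93}, we tie a tangle in each tetrahedron of a triangulation. A folding argument shows that the knot is filling however coarse the triangulation is, and even after an arbitrary Dehn filling. We can therefore use the efficient triangulations of J{\o}rgensen and Thurston.

\section{Surface subgroups and filling knots}\label{S:criterion}

This section leads up to the following criterion.

\medskip
\noindent{\bf Theorem~\ref{thm:criterion}.} {\em \CritThm}

\subsection{Free products}

We use three classical facts; see \cite{LS}. Rank is additive under free products (Grushko). If $H\leq A*B$, then the intersection of $H$ with any conjugate of $A$ is a free factor of $H$ (Kurosh). Finitely generated free groups are Hopfian.

\begin{lemma}\label{lem:drop}
Let $\phi$ be a homomorphism defined on $A*B$ that kills $A$. If a finitely generated subgroup $H\leq A*B$ meets a conjugate of $A$ nontrivially, then $\rank\phi(H)<\rank H$.
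\end{lemma}

\begin{proof}
By Kurosh's theorem, $H=H_1*H_2$ with $H_1\neq1$ and $\phi(H_1)=1$. Hence $\rank\phi(H)\leq\rank H_2<\rank H$.
\end{proof}

\subsection{Hyperbolic gluings}

Both of our constructions are shown to be hyperbolic by the same standard argument. Let $E$ be a compact, connected, orientable $3$--manifold bounded by a nonempty union of tori. Let $\mathcal S\subset E$ be a properly embedded, two-sided, $\pi_1$--injective surface that meets every component of $\partial E$, and whose components have negative Euler characteristic. Cutting along $\mathcal S$ divides $E$ into \emph{pieces} and $\partial E$ into annuli. In the universal cover of a piece $Y$, call the lifts of components of $\mathcal S$ \emph{faces}, and call the lifts of the annuli \emph{strips}. Consider two conditions on $Y$.
\begin{enumerate}
\item[(A)] No nontrivial element of $\pi_1(Y)$ preserves two different strips.
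\item[(B)] A nontrivial element of $\pi_1(Y)$ that preserves two different faces preserves a boundary line of each.
\end{enumerate}
If $\pi_1(Y)$ is free, then (A) holds provided that no core of an annulus is trivial or a proper power, and no two of these cores are conjugate, even up to inversion.

\begin{lemma}\label{lem:glue}
Suppose that every piece is irreducible, satisfies {\rm(A)}, and has no $\Z^2$ in its fundamental group. Suppose that every component of $\mathcal S$ adjoins a piece satisfying {\rm(B)}. Then the interior of $E$ is hyperbolic of finite volume.
\end{lemma}

\begin{proof}
The manifold $E$ is irreducible and $\pi_1(E)$ contains a nonabelian free group. By Thurston's hyperbolization theorem \cite{Thurston82}, it suffices to show that every subgroup $P\cong\Z^2$ is peripheral.

The group $P$ fixes no vertex of the tree dual to $\mathcal S$. It therefore acts by translations on a line in this tree, and some $x\in P\sss\{1\}$ fixes that line pointwise. Let $F_k$, $k\in\Z$, be the faces corresponding to the consecutive edges of the line. By (B), $x$ preserves a boundary line $\lambda_k$ of each $F_k$. This line is unique, since $F_k$ covers a surface of negative Euler characteristic. In the lifted piece between $F_k$ and $F_{k+1}$, the lines $\lambda_k$ and $\lambda_{k+1}$ lie on $x$--invariant strips, and these strips coincide by (A). So all the $\lambda_k$ lie in one component of the boundary of the universal cover of $E$. Since $P$ commutes with $x$, it permutes the $\lambda_k$, and hence preserves this component.
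\end{proof}

\subsection{Small knots that dominate the unknot are filling}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $H\leq\pi_1(M\sss K)$ be a subgroup of rank at most $n$ that is not free. We claim that $\rank i_*(H)<\rank H$.

By Grushko's theorem, $H$ has a noncyclic, freely indecomposable free factor $H'$ of rank at most $n$. The cover of $M\sss K$ corresponding to $H'$ is irreducible and noncompact. By \cite{Scott} it has a compact core $Z$, and after filling in balls we may assume that no component of $\partial Z$ is a sphere. The boundary of $Z$ is nonempty, and the loop theorem shows that its components are $\pi_1$--injective. By Poincar\'e duality, each has genus at most $b_1(Z)\leq n$. Since $K$ is $n$--small, they are tori.

Thus $H$ contains a copy of $\Z^2$. This copy has finite index in a peripheral subgroup, so $H$ contains a conjugate of a nontrivial power of the meridian. It follows that $\rho(H)$ meets a conjugate of the factor $\Z$ nontrivially. That factor dies in $\pi_1(M)$, and Lemma~\ref{lem:drop} gives
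\[ \rank i_*(H)<\rank\rho(H)\leq\rank H. \]

Now let $f\colon F\to\pi_1(M\sss K)$ satisfy $\rank i_*f(F)=\rank F\leq n$. Then $f(F)$ has the same rank as $F$, and it is free by the claim. So $f$ is injective.
\end{proof}

\section{One-bridge knots without small surface subgroups}\label{S:bridge}

We now construct the knots.

\medskip
\noindent{\bf Theorem~\ref{thm:construction}.} {\em \ConstrThm}

\subsection{Arcs on the Heegaard surface}

Write $M=V\cup_\Sigma W$, and let $N_V$ and $N_W$ be the kernels of the maps from $\pi_1(\Sigma)$ to $\pi_1(V)$ and $\pi_1(W)$. Fix a short arc $a_0\subset\Sigma$ from $p$ to $q$, and put $S=\Sigma\sss\{p,q\}$. Pushing the interior of $a_0$ into the two handlebodies gives arcs $t_V$ and $t_W$. Their union $K_0$ bounds a disk, so $\pi_1(M\sss K_0)=\pi_1(M)*\Z$, with $\Z$ generated by a meridian.

In this subsection, an \emph{arc} is an embedded arc $a\subset\Sigma$ from $p$ to $q$. Let $[a]\in\pi_1(\Sigma,p)$ be the class of $a$ followed by the reverse of $a_0$. Let $c(a)\subset S$ be the boundary of a regular neighborhood of $a$.

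\begin{lemma}\label{lem:shadow}
Every $\gamma\in N_W$ equals $[a]$ for some arc $a$ such that $c(a)$ is null-homotopic in $W\sss t_W$. The same holds with $V$ in place of $W$.
\end{lemma}

\begin{proof}
Consider the homeomorphisms $h$ of $\Sigma$ that fix $p$ and $q$, are isotopic to the identity of $\Sigma$, and extend to the pair $(W,t_W)$. An isotopy from the identity to $h$ moves $p$ and $q$ around loops $\alpha$ and $\beta$. Using $a_0$, regard both as elements of $\pi_1(\Sigma,p)$. Then $[h(a_0)]=\alpha^{-1}\beta$. The pairs $(\alpha,\beta)$ that arise form a subgroup $\mathcal H$ of $\pi_1(\Sigma)\times\pi_1(\Sigma)$.

We can drag a small half-ball containing $a_0\cup t_W$ around any loop in $\Sigma$, so $\mathcal H$ contains the diagonal. Next take a complete system of meridian disks for $W$, and let $D$ be one of them. Isotope $D$ so that it meets $a_0\cup t_W$ only at the point $q\in\partial D$. Of the two parallel copies of $D$ on either side, one misses $t_W$ and the other crosses it once. The twists along both copies can therefore be taken to preserve $t_W$. The product of one twist with the inverse of the other pushes $q$ around $\partial D$, so $(1,[\partial D])\in\mathcal H$. The classes $[\partial D]$ normally generate $N_W$. Conjugating by the diagonal gives $1\times N_W\leq\mathcal H$.

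Choose $h$ realizing $(1,\gamma)$, and let $a=h(a_0)$. Since $c(a_0)$ bounds a disk in $W\sss t_W$, so does $c(a)=h(c(a_0))$.
\end{proof}

To find suitable elements $\gamma$, we use a familiar property of normal subgroups.

\begin{lemma}\label{lem:axes}
Let $\Pi$ be a nonabelian free group acting on its Cayley tree, or $\pi_1(\Sigma)$ acting on $\mathbb H^2$. Let $A$ be a nontrivial normal subgroup of $\Pi$, and let $z\in\Pi\sss\{1\}$. Every coset of $A$ contains a sequence of elements having conjugates whose axes converge to the axis of $z$.
\end{lemma}

\begin{proof}
The two endpoints of the axis of $z$ have the same cyclic stabilizer, and this stabilizer contains no coset of $A$. Choose $u\in A$ and a representative $x$ of the given coset, both outside the stabilizer. The element $xz^{2k}uz^{-2k}$ lies in $xA$ and is conjugate to $z^kuz^{-2k}xz^k$. By north--south dynamics, the attracting and repelling fixed points of the latter converge to those of $z$ as $k\to\infty$.
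\end{proof}

Two simple closed curves \emph{fill} $S$ if, in minimal position, they cut it into disks and once-punctured disks. In that case, a closed curve that can be homotoped off each of them is trivial or peripheral.

\begin{proposition}\label{prop:arcs}
There are arcs $a$ and $a'$ with the following properties.
\begin{enumerate}
\item The image of $[a]$ lies in no proper free factor of $\pi_1(V)$, and the image of $[a']$ lies in no proper free factor of $\pi_1(W)$.
\item The curves $c(a)$ and $c(a')$ fill $S$.
\item If $\pi_1(M)$ is not free, then $c(a)$ and $c(a')$ are null-homotopic in $M\sss K_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\pi_1(M)$ is free, put $A=A'=\pi_1(\Sigma)$. Otherwise put $A=N_W$ and $A'=N_V$. In the second case, neither of these subgroups contains the other, since $\pi_1(M)=\pi_1(\Sigma)/N_VN_W$ is not free. So in both cases the images of $A$ in $\pi_1(V)$ and of $A'$ in $\pi_1(W)$ are nontrivial normal subgroups.

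Apply Lemma~\ref{lem:axes} in $\pi_1(V)$, taking for $z$ a cyclically reduced word that contains every reduced word of length two. We obtain $\gamma\in A$ whose image, as a cyclic word, also contains all those words. Its Whitehead graph is complete. By Whitehead's lemma \cite{Stallings}, the Whitehead graph of an element of a proper free factor is disconnected or has a cut vertex. So the image of $\gamma$ lies in no proper free factor. Choose $\gamma'\in A'$ in the same way, using $\pi_1(W)$.

Next fix a hyperbolic metric on $\Sigma$, and a closed geodesic $z$ that cuts $\Sigma$ into disks. The normal subgroup $N_V\cap N_W$ is nontrivial, since it contains $[N_V,N_W]$. Apply Lemma~\ref{lem:axes} to its coset containing $\gamma\gamma'^{-1}$. Far enough along the resulting sequence, the closed geodesics are crossed transversely by every simple closed geodesic. Otherwise, a Hausdorff limit of simple closed geodesics would be a lamination that does not cross $z$ transversely, which is impossible. Multiplying $\gamma$ by an element of $N_V\cap N_W$ keeps it in $A$ and does not change its image in $\pi_1(V)$. We may thus assume that $\gamma\gamma'^{-1}$ cannot be homotoped off any essential simple closed curve in $\Sigma$.

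Choose arcs with $[a]=\gamma$ and $[a']=\gamma'$. If $\pi_1(M)$ is free, obtain them by pushing $q$ around a loop. Otherwise use Lemma~\ref{lem:shadow}. Then (1) and (3) hold.

Suppose that (2) fails. Then, after an isotopy, some essential, nonperipheral simple closed curve $e\subset S$ misses $a\cup a'$. The loop $a\cup a'$ represents $\gamma\gamma'^{-1}$, so $e$ bounds a disk in $\Sigma$. This disk contains $p$ and $q$, and hence both arcs. That forces $\gamma=\gamma'$, a contradiction.
\end{proof}

\subsection{A hyperbolic augmented link}

Put $m=2n$, and insert a product region so that
\[ M=V\cup(\Sigma\times[0,m+1])\cup W,\qquad K_0=t_V\cup(\{p,q\}\times[0,m+1])\cup t_W. \]
For $1\leq j\leq m$, let $c_j\subset\Sigma\times\{j\}$ be a copy of $c(a)$ if $j$ is odd, and a copy of $c(a')$ if $j$ is even. It bounds a disk $D_j\subset\Sigma\times\{j\}$ that meets $K_0$ twice. Let $E$ be the exterior of the link $K_0\cup c_1\cup\dots\cup c_m$, and let $S_j=E\cap(\Sigma\times\{j\})$. Each $S_j$ consists of a pair of pants and a surface of genus $g$ with one boundary component.

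The surfaces $S_j$ cut $E$ into two \emph{ends} and $m-1$ \emph{blocks}. A block is the product of an interval with a compact core of $S$. The lower end is homeomorphic to the exterior $V^\circ$ of $t_V$ in $V$. This is a handlebody, and $\pi_1(V^\circ)=\pi_1(V)*\langle\mu\rangle$, where $\mu$ is a meridian of $t_V$. The upper end is described in the same way.

\begin{proposition}\label{prop:augmented}
The components of the $S_j$ are $\pi_1$--injective in $E$, and the interior of $E$ is hyperbolic of finite volume.
\end{proposition}

\begin{proof}
It suffices to check injectivity in each piece. In a block, the components of $S_j$ are essential subsurfaces of $S$. Suppose that $S_1$ has a compressing disk $D$ in the lower end. Its boundary is not a meridian, since $\mu\neq1$. So we may regard $D$ as a disk in $V$ that misses the loop $t_V\cup a$, with $\partial D$ either essential in $\Sigma$ or parallel to $c(a)$. In the first case, the image of $[a]$ lies in a proper free factor of $\pi_1(V)$. In the second, $D$ cuts off a ball containing $t_V\cup a$, and the image is trivial. Both contradict Proposition~\ref{prop:arcs}(1). The upper end is symmetric, since $c_m$ is a copy of $c(a')$.

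We now apply Lemma~\ref{lem:glue}. All the pieces are handlebodies. In a block, the cores of the annuli are $c(a)$, $c(a')$ and the loops around $p$ and $q$. These are pairwise nonisotopic essential simple closed curves in $S$, so (A) holds. In the lower end, the cores are $\mu$ and $c_1$. The loops around $p$ and $q$ are conjugate to $\mu$ and $\mu^{-1}$, so $c_1$ is a commutator in the free group $\pi_1(V^\circ)$. It is nontrivial by the previous paragraph. A nontrivial commutator in a free group is not a proper power \cite{Schutz}, and it is not conjugate to $\mu^{\pm1}$. So (A) holds in the lower end, and likewise in the upper end.

It remains to check (B) in a block. Let $x\neq1$ preserve two faces. The faces on level $j$ are the vertices of the tree dual to the lifts of $c_j$. If our two faces lie on the same level, then $x$ fixes the path between them, and so preserves a boundary line of each. If they lie on different levels, then $x$ can be homotoped off both $c(a)$ and $c(a')$, so it is peripheral in $S$. On each level, $x$ then preserves a face together with a boundary line lying over a loop around $p$ or $q$. It preserves no second face on that level, because it is not conjugate to a power of $c(a)$ or $c(a')$. This proves (B).
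\end{proof}

\subsection{Twisting, and the proof of Theorem~\ref{thm:construction}}

Let $K_N\subset M$ be obtained from $K_0$ by inserting $N$ full twists at every disk $D_j$. It still meets each level of the product region transversely in two points, so it is one-bridge with respect to $\Sigma$. Let $\mu_j$ be the meridian of $c_j$, and let $\lambda_j$ be the longitude determined by $D_j$. With suitable orientations, the exterior of $K_N$ is the Dehn filling of $E$ along the slopes $\mu_j+N\lambda_j$.

By Thurston's hyperbolic Dehn surgery theorem \cite{ThurstonNotes,BP}, the knot $K_N$ is hyperbolic for large $N$, and the manifolds $M\sss K_N$ converge geometrically to the interior of $E$. Their volumes approach its volume strictly from below, so the sequence contains infinitely many distinct knots.

\begin{lemma}\label{lem:dominate}
If $\pi_1(M)$ is not free, then $K_N$ dominates the unknot.
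\end{lemma}

\begin{proof}
The surjection $\pi_1(E)\to\pi_1(M\sss K_0)=\pi_1(M)*\Z$ kills each $\mu_j$. It also kills each $\lambda_j$, by Proposition~\ref{prop:arcs}(3). It therefore descends to a surjection $\rho$ defined on $\pi_1(M\sss K_N)$, which takes a meridian to a generator of $\Z$. The kernel of $\rho$ is normally generated by the $\mu_j$. Once $K_N$ is filled back in, $\lambda_j$ bounds a disk, and the filling relation then kills $\mu_j$. So $i_*$ factors through $\rho$.
\end{proof}

The next lemma is an area estimate of a kind that is standard in the study of Dehn filling; compare \cite{Agol}.

\begin{lemma}\label{lem:pushoff}
Let $N$ be sufficiently large, and let $R$ be a closed, orientable surface of genus $h$ with $2\leq h\leq n$. Then every $\pi_1$--injective map $u\colon R\to M\sss K_N$ is homotopic into $E$.
\end{lemma}

\begin{proof}
Give the interior of $E$ its complete hyperbolic metric, and choose disjoint horoball neighborhoods of the cusps around the $c_j$. Let $T_j(s)$ be the torus at depth $s\in[0,1]$ in the $j$th one. We regard $M\sss K_N$ as obtained by replacing the part beyond $T_j(1)$ with a solid torus, for each $j$. For large $N$ we may assume two things.
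\begin{itemize}
\item On the union of the tori $T_j(s)$, the hyperbolic metric of $M\sss K_N$ is $2$--bi-Lipschitz to the cusp metric.
\item The filling slope has length greater than $16\pi n$ on every $T_j(s)$, in the cusp metric.
\end{itemize}

Triangulate $R$ with one vertex and $4h-2$ triangles. Straightening the triangles and then smoothing, we may assume that $u$ is smooth and has area less than $4\pi n$. The part that maps to the union of the tori then has area less than $16\pi n$ in the cusp metric. By Sard's theorem and the coarea formula, there is an $s\in(0,1)$ such that $u$ is transverse to every $T_j(s)$, and the curves of intersection have total length less than $16\pi n$.

Let $D^2\times S^1$ be the solid torus bounded by $T_j(s)$, and let $R'$ be a component of its preimage. The class $u_*[\partial R']\in H_1(T_j(s))$ vanishes in the solid torus, so it is a multiple of the filling slope. It is shorter than that slope, so it is zero. Write $u|_{R'}=(u_1,u_2)$. The map $u_1\colon\partial R'\to\partial D^2$ has total degree zero, and hence extends to a map $u_1'\colon R'\to\partial D^2$. Since $D^2$ is convex, $u|_{R'}$ is homotopic rel boundary to $(u_1',u_2)$, whose image lies in $T_j(s)$. Doing this for every $j$ and every $R'$ moves $u$ off the filling solid tori.
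\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
It remains to show that $K_N$ is $n$--small for large $N$. Suppose not. By Lemma~\ref{lem:pushoff}, there are a closed, orientable surface $R$ of genus $h$, with $2\leq h\leq n$, and a map $u\colon R\to E$ that is $\pi_1$--injective in $M\sss K_N$.

The $S_j$ are $\pi_1$--injective and $E$ is aspherical. After a homotopy, $u$ is thus transverse to the $S_j$, and their preimage consists of essential simple closed curves. These curves cut $R$ into subsurfaces, of which at most $2h-2$ are not annuli. There are $2n-1$ blocks, so some block $B$ receives only annuli. Say that $B$ lies between $S_j$ and $S_{j+1}$.

Let $\mathcal C$ be the set of core curves of those annuli in $B$ that run from $S_j$ to $S_{j+1}$. The image of such a core can be homotoped off both $c(a)$ and $c(a')$ in $S$. By Proposition~\ref{prop:arcs}(2), it is a power of a loop around $p$ or $q$.

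Cut $R$ along $\mathcal C$, and choose a component $R'$ with $\chi(R')<0$. The annuli that cross $B$ have all been cut, so $u(R')$ lies either in the union of $B$ with the pieces below it, or in the union of $B$ with the pieces above it. By symmetry, assume the former. After Dehn filling along $c_1,\dots,c_j$, this part of $E$ is homeomorphic to $V^\circ$. We obtain a map $R'\to V^\circ$ that sends each boundary curve to a conjugate of a power of $\mu$. It is $\pi_1$--injective, because its composition with the map to $M\sss K_N$ is.

Now $V^\circ$ is homotopy equivalent to a rose with one petal representing $\mu$. Homotope the resulting map from $R'$ to the rose so that $\partial R'$ maps to that petal, and so that it is transverse to the midpoints of the other petals. The preimages of these midpoints are simple closed curves with trivial image. By injectivity they bound disks in $R'$, and a homotopy removes them. Thus $\pi_1(R')$ embeds in $\langle\mu\rangle$, contradicting $\chi(R')<0$.
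\end{proof}

\section{Filling knots of small volume}\label{S:volume}

We turn to the second main result.

\medskip
\noindent{\bf Theorem~\ref{thm:volume}.} {\em \VolThm}

\subsection{Folding}

The following lemma is a simple case of the Nielsen method for groups acting on trees; see \cite{BF,Weidmann}. We include the short proof.

\begin{lemma}\label{lem:fold}
Let $G$ act without inversions on a tree $\mathcal T$ that has at least one edge. Let $F$ be a finitely generated free group, and let $f\colon F\to G$ be a homomorphism that is not injective. Then there are a free factor $F'$ of $F$, a vertex $v$ fixed by $f(F')$, and an element $x\in F'\sss\{1\}$ such that $f(x)$ fixes an edge at $v$.
\end{lemma}

\begin{proof}
Consider cocompact $F$--trees $\mathcal R$ with trivial edge stabilizers, equipped with an $f$--equivariant map to $\mathcal T$ that sends edges to edges. A suitably subdivided Cayley tree is an example. Choose one with the fewest orbits of edges. By Bass--Serre theory, its vertex stabilizers are free factors of $F$.

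If the map is locally injective, then it is injective, and $\ker f$ acts trivially on $\mathcal R$. So $\mathcal R$ is a point, and we take $F'=F$ and any nontrivial $x\in\ker f$.

Otherwise two distinct edges $e$ and $e'$ at a vertex $w$ have the same image. If they lay in different orbits, folding them together equivariantly would give a tree of the same kind with fewer orbits of edges. So $e'=xe$ for some $x\neq1$. The element $f(x)$ preserves the common image of $e$ and $e'$, and hence fixes both of its endpoints. It follows that $xw=w$. Take $F'$ to be the stabilizer of $w$, and $v$ to be the image of $w$.
\end{proof}

\subsection{Knots from triangulations}

Let $X$ be a compact, connected, orientable $3$--manifold whose boundary is a possibly empty union of tori. Let $\tau$ be a simplicial triangulation of $X$ in which $\partial X$ is a full subcomplex. Each tetrahedron then meets $\partial X$ in a single proper face, or not at all. Call a triangle \emph{interior} if it is not contained in $\partial X$.

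Mark two points in every interior triangle. The graph dual to $\tau$, with each edge doubled, is connected and has even valences, so it has an Euler circuit. This circuit pairs up the six or eight marked points on each tetrahedron. If we join paired points by disjoint arcs inside the tetrahedra, we obtain a knot.

We choose the arcs using Myers' theorem \cite[Theorem~1.1]{Myers93}. It implies that any nonempty system of disjoint proper arcs in a ball is homotopic, rel endpoints, to one whose exterior is irreducible, boundary-irreducible, atoroidal and anannular. In our case the exterior has connected boundary of genus three or four. By hyperbolization \cite{Thurston82}, it has a hyperbolic metric with totally geodesic boundary. Let $K\subset X$ be the knot obtained by using such a system of arcs in every tetrahedron.

\begin{proposition}\label{prop:tri}
Let $M=X\cup U$ be any closed manifold obtained by attaching a union $U$ of solid tori to $\partial X$. Then $K$ is hyperbolic in $M$, and it is full rank--$n$ filling for every $n$.
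\end{proposition}

\begin{proof}
Let $E$ be the exterior of $K$ in $M$. For each tetrahedron $T$, push $\partial T$ slightly into $T$ and intersect it with $E$, obtaining a planar surface $S_T$. These surfaces cut $E$ into the tangle exteriors $Y_T$ and one further piece $Y_0$.

\medskip
\noindent{\bf The pieces $Y_T$.}
The surface $S_T$ is the complement in $\partial Y_T$ of essential, pairwise nonparallel annuli, so it is $\pi_1$--injective in $Y_T$. Since $Y_T$ is compact with geodesic boundary, $\pi_1(Y_T)$ contains no $\Z^2$, and no nontrivial element preserves two boundary planes of the universal cover. Within one plane, distinct strips have no common nontrivial stabilizer. An element preserving two faces in one plane fixes the path between them in the tree dual to the strips. So $Y_T$ satisfies (A) and (B).

\medskip
\noindent{\bf The piece $Y_0$.}
In each interior triangle $\Delta$, draw a loop $\ell_\Delta$ that is based at a vertex and encloses one marked point. The twice-punctured triangle deformation retracts onto $\partial\Delta\cup\ell_\Delta$. Hence $Y_0$ is a regular neighborhood of
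\[ P=U\cup\tau^{(1)}\cup\bigcup_\Delta\ell_\Delta. \]
This space consists of solid tori with vertices and edges attached, so $Y_0$ is a handlebody.

The inclusion $S_T\to Y_0$ is homotopy equivalent to $P\cap T\to P$. Collapse the simplex $T\cap U$, if it is nonempty, and then collapse a maximal tree in what remains of $P\cap T$. This turns $P\cap T$ into a rose that meets the rest of $P$ in a single point. Therefore $\pi_1(S_T)$ injects onto a free factor of $\pi_1(Y_0)$.

The annuli of $\partial E$ in $Y_0$ correspond to the marked points. In $H_1(P,U;\Z/2)$, the two cores at $\Delta$ represent $\ell_\Delta$ and $\ell_\Delta+\partial\Delta$. Here $\partial\Delta\neq0$, because $\partial X$ is full. These classes are thus pairwise distinct as $\Delta$ varies. Each core runs exactly once over its loop $\ell_\Delta$, so it is neither trivial nor a proper power. Hence $Y_0$ satisfies (A), and Lemma~\ref{lem:glue} shows that $K$ is hyperbolic.

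\medskip
\noindent{\bf The filling property.}
Let $F$ be a finitely generated free group, and suppose that $f\colon F\to\pi_1(E)$ is not injective. We must show that $\rank i_*f(F)<\rank F$. It is enough to find a free factor $F'$ of $F$ with $\rank i_*f(F')<\rank F'$. Take $F'$, $v$ and $x$ from Lemma~\ref{lem:fold}, applied to the tree dual to the surfaces $S_T$.

If $v$ corresponds to some $Y_T$, then $i_*f(F')=1$, since $Y_T$ lies in a ball of $M$. As $F'\neq1$, we are done. Otherwise, after conjugating, $f(F')$ is a subgroup of the free group $\pi_1(Y_0)$. If $f(x)=1$, then $\rank f(F')<\rank F'$ by the Hopfian property. If $f(x)\neq1$, then $f(F')$ meets a conjugate of some $\pi_1(S_T)$ nontrivially. This is a free factor of $\pi_1(Y_0)$ that dies in $\pi_1(M)$, so Lemma~\ref{lem:drop} gives $\rank i_*f(F')<\rank f(F')\leq\rank F'$.
\end{proof}

\subsection{Counting tetrahedra, and the proof of Theorem~\ref{thm:volume}}

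We need one more result, due to J{\o}rgensen and Thurston. A detailed proof is given by Kobayashi and Rieck.

\begin{theorem}[\cite{ThurstonNotes,KR}]\label{thm:JT}
There is a constant $C_0$ with the following property. Every orientable, finite-volume hyperbolic $3$--manifold $Y$ contains a compact submanifold $X$ that can be triangulated with at most $C_0\vol(Y)$ tetrahedra, and whose complement is a union of open solid tori and cusp neighborhoods.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Apply Theorem~\ref{thm:JT} to a link complement in $M$ of volume $\vol_t(M)$. Then $M$ is obtained from $X$ by attaching solid tori. After three barycentric subdivisions, the triangulation $\tau$ of $X$ is simplicial and $\partial X$ is full. It has $k\leq24^3C_0\vol_t(M)$ tetrahedra.

Order the vertices of $\tau$. This identifies each simplex with a standard one, compatibly with faces. Fix two marked points in the standard triangle. Fix also a triangulation of the complement of small disks around them, with no new vertices on the three sides.

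In the standard tetrahedron, there are only finitely many ways to choose three or four faces and to pair up their marked points. For each, fix one system of arcs as provided by Myers' theorem. Fix a triangulation of its exterior that extends the chosen triangulations of the marked faces and leaves any unmarked face undivided. Let $C_1$ be the largest number of tetrahedra in these finitely many triangulations. It does not depend on $M$.

Build $K$ from these models. By Proposition~\ref{prop:tri}, it is hyperbolic and full rank--$n$ filling for every $n$. Its exterior in $X$ is triangulated by at most $C_1k$ tetrahedra, so the relative simplicial volume of this exterior is at most $C_1k$. Simplicial volume does not increase under Dehn filling. For a finite-volume hyperbolic manifold it equals the volume divided by $v_3$, the volume of a regular ideal tetrahedron. See \cite[Chapter~6]{ThurstonNotes} for both facts. Hence
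\[ \vol(M\sss K)\leq v_3C_1k\leq24^3v_3C_0C_1\vol_t(M). \qedhere \]
\end{proof}

\section{Concluding remarks}

The two constructions have different strengths. The knots of Theorem~\ref{thm:main} have only one bridge, but they depend on $n$, and we have no bound for their volume in terms of $\vol_t(M)$. The knot of Theorem~\ref{thm:volume} does not depend on $n$; compare the last question in \cite{LW1}. It does not even depend on the filling slopes, since by Proposition~\ref{prop:tri} a single knot in $X$ serves for every Dehn filling of $X$. We have not tried to make the constant $C$ explicit.

\subsection{Questions}

Theorem~\ref{thm:main} determines $t_{\rm fill}(M)$ exactly when rank equals genus. When the rank is smaller, which can happen even for hyperbolic manifolds \cite{Li}, it leaves two possible values, and we have not been able to decide between them.

\begin{question}
If $\rank\pi_1(M)<g(M)$, is $t_{\rm fill}(M)=g(M)-1$?
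\end{question}

In Section~\ref{S:bridge}, domination of the unknot is used only to handle subgroups that contain $\Z^2$. It may be an artifact of the proof.

\begin{question}
Given $g\geq2$, is every one-bridge knot with respect to a genus $g$ Heegaard surface filling, once the distance of the bridge surface is large enough?
\end{question}

\begin{question}
Can the bounds of Theorems~\ref{thm:main} and \ref{thm:volume} be achieved by the same knot?
\end{question}

\end{document}
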